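\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\st}[1]{|#1\rangle}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\artanh}{artanh}

\title{Exact Bounds for Small-Error Quantum Search and Amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buhrman, Cleve, de Wolf, and Zalka determined the query complexity of small-error quantum search up to a constant factor. We determine it exactly. For every size of the search space, every promised minimum number of solutions, and every number of queries, the optimal error is the square of the norm of a discrete Chebyshev polynomial. We then evaluate this norm uniformly in all parameters. In particular, searching $N$ items with error $\e$ takes $(1+o(1))\sqrt{N\ln(1/\e)}$ queries when $1\ll\ln(1/\e)\ll N$. The same argument proves a conjecture of Ambainis and Iraids on AND and EQUALITY. Finally, we treat the amplification of algorithms with two-sided error, where our bounds are tight up to a constant factor for all parameters.
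\end{abstract}

\section{Motivation and summary of results}

How many runs of a randomized algorithm does a quantum computer need in order to make the error very small? Say that an algorithm \emph{$(p,q)$-computes} $f$ if it accepts with probability at most $p$ when $f=0$, and at least $q$ when $f=1$. Suppose a classical algorithm $A$ of this kind has a sample space of size $N$ and is given as a black-box. On a fixed input, its $N$ possible answers form a string $x\in\{0,1\}^N$, and a call to $A$ is a query to $x$. If $p=0$, then amplifying $A$ means distinguishing $|x|=0$ from $|x|\ge t=\lceil qN\rceil$, where $|x|$ is the Hamming weight. This is the decision version of Grover's search problem~\cite{grover}.

The main theorem of Buhrman, Cleve, de Wolf, and Zalka~\cite{bcwz} says that error $\e$ costs
\[
\Theta\Big(\sqrt N\big(\sqrt{\log(1/\e)+qN}-\sqrt{qN}\big)\Big)
\]
queries, for $\e\ge2^{-N}$ and $q$ bounded away from~1. For $t=1$ their algorithm makes $2.45\sqrt{N\log(1/\e)}$ queries, and their lower bound has an unspecified constant.

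Sharper results are known in special cases. Zalka~\cite{zalka} showed that Grover's algorithm is exactly optimal when there is precisely one solution. Chakraborty, Radhakrishnan, and Raghunathan~\cite{crr} proved lower bounds for error reduction with few queries. Ambainis and Iraids~\cite{ai} found the exact error for $t=1$ and a single query. The fixed-point search of Yoder, Low, and Chuang~\cite{ylc} treats the fraction of solutions as a continuous parameter. It therefore does not profit from $|x|$ being an integer, and for $t=1$ it takes order $\sqrt N\log(1/\e)$ queries.

We solve the problem for all values of the parameters. Define
\[
E_T=\min_P\max_{k\in\{t,\dots,N\}}|P(k)|,\qquad
E'_T=\min_P\max_{k\in\{t,\dots,N\}}\sqrt{1-k/N}\;|P(k)|,
\]
where $P$ ranges over the real polynomials of degree at most $T$ with $P(0)=1$. Each of these numbers is the value of a linear program in $T+1$ variables.

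\begin{theorem}\label{main}
Let $1\le t\le N$, $T\ge0$, and $\alpha,\e\in[0,1]$.
\begin{enumerate}
\item[(a)] A black-box $(0,t/N)$-algorithm with sample space of size $N$ can be amplified to a quantum $(\alpha,1-\e)$-algorithm with $T$ calls if and only if $\e\ge(1-\alpha)E_T^2$.
\item[(b)] Under the promise $|x|\ge t$, an index $j$ with $x_j=1$ can be found with $T$ queries and error probability at most $\e$ if and only if $\e\ge(E'_T)^2$.
\end{enumerate}
\end{theorem}

Thus the optimal one-sided error is $E_T^2$. It is zero for $T>N-t$. For all other $T\ge1$ we have the following estimate.

\begin{theorem}\label{rate}
For $1\le T\le N-t$, let
\[
\Phi(T)=2\int_0^T\artanh\frac{\sqrt{4tN+\xi^2}}{N+t}\,d\xi .
\]
Then $\Phi(T)\ge T^2/(N-t)$ and, with an absolute implied constant,
\[
\ln(1/E_T^2)=\Phi(T)+O\Big(\log\Big(2+\frac{T^2}{N-t}\Big)\Big).
\]
\end{theorem}

In Section~\ref{apps} we read off the leading constants. For $t=1$ the optimal number of queries is $(1+o(1))\sqrt{N\ln(1/\e)}$ whenever $1\ll\ln(1/\e)\ll N$, and error $2^{-N}$ costs about $0.78N$ queries. We also prove the conjecture of~\cite{ai} that AND on $N$ bits and EQUALITY on $N+1$ bits have the same optimal error for every number of queries.

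The lower bound in Theorem~\ref{main} applies the polynomial method to an amplitude instead of a probability, as Beals et al.~\cite{bbcmw} did for zero-error OR. It yields a polynomial that is controlled at the \emph{integers}. Conversely, quantum signal processing~\cite{gslw,haah} turns polynomials into algorithms, but only if they are bounded on a \emph{real interval}. The closest earlier work is that of Xu, Liu, Wu, and Zhang~\cite{xlwz}. They prove such a converse with the optimal query count (Lemma~\ref{synth}(a) below). For exact algorithms that reject only $\vec0$, they state the necessary condition on the integers and the sufficient condition on the interval, and show by example that the two differ. Our main step, Lemma~\ref{interval}, is that for search there is no gap. The optimal polynomial for the integers may be exponentially larger between them than on them, but it never exceeds its value at~0.

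The linear program for $E_T$ with $t=1$ also governs approximate inclusion-exclusion~\cite{ln,kls}. The growth of polynomials bounded at equally spaced points was studied by Coppersmith and Rivlin~\cite{cr}, and in sharp form by Rakhmanov~\cite{rakhmanov}, so we do not claim the leading term of Theorem~\ref{rate} as new approximation theory. We give a direct proof because we need explicit constants, and an error term that depends only on $T^2/(N-t)$.

Finally, in Section~\ref{two} we drop the assumption $p=0$ made in~\cite{bcwz}. We determine the cost of amplifying a $(p,q)$-algorithm up to a constant factor for all $p,q,N,\e$, and we find the exact error in the limit $N\to\infty$. We do not obtain the exact error for $p>0$ and finite~$N$.

\section{Basic definitions and tools}

A query to $x=(x_0,\dots,x_{N-1})$ is the gate $\st{j,b}\mapsto\st{j,b\oplus x_j}$. A $T$-query algorithm interleaves $T$ queries with arbitrary unitaries independent of $x$, and then measures its final state $\psi_x$. Errors are worst-case over the promised inputs. If $V$ is a reflection on a work register, then $\st j\st v\mapsto\st jV^{x_j}\st v$ costs one query: prepare the target qubit in $\st+$ or $\st-$ according to the eigenspace of $V$, query, and undo the preparation.

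We use four standard facts.
\begin{itemize}
\item \emph{Polynomial method}~\cite{bbcmw}. The amplitudes of $\psi_x$ are polynomials of degree at most $T$ in $x$. The average of a degree-$d$ polynomial over all $x$ of weight $k$ is a polynomial of degree at most $d$ in~$k$.
\item \emph{Markov--Luk\'acs theorem}~\cite{szego}. A polynomial of degree at most $2T$ that is nonnegative for $\lambda\in[0,1]$ equals $f^2+\lambda(1-\lambda)g^2$ for real polynomials with $\deg f\le T$ and $\deg g\le T-1$.
\item \emph{Bernstein's inequality}~\cite{boas}. If $g$ is entire of exponential type at most $\sigma$ (for instance a trigonometric sum with frequencies at most $\sigma$) and $|g|\le M$ on $\R$, then $|g^{(m)}|\le\sigma^mM$ on $\R$.
\item \emph{Coppersmith--Rivlin theorem}~\cite{cr}. A polynomial of degree $d\le n$ that is bounded by 1 in absolute value on $\{0,\dots,n\}$ is bounded by $\exp(O(1+d^2/n))$ on $[0,n]$. We need this only for Section~\ref{two}.
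\end{itemize}

\section{Exact trade-offs for quantum searching}

This section proves Theorem~\ref{main}. We begin with the lower bounds.

\begin{lemma}\label{lower}
The conditions on $\e$ in Theorem~\ref{main} are necessary.
\end{lemma}

\begin{proof}
Let $\psi_0$ be the final state on input $\vec0$.

(a) We may assume $\alpha<1$. Let $\Pi$ be the rejecting projector and $\rho=\|\Pi\psi_0\|^2\ge1-\alpha$. Let $P(k)$ be the average of $\mathrm{Re}\langle\Pi\psi_0,\psi_x\rangle/\rho$ over $|x|=k$. Then $\deg P\le T$ and $P(0)=1$. For $|x|\ge t$ we have $\|\Pi\psi_x\|^2\le\e$, so Cauchy--Schwarz gives $|P(k)|\le\sqrt{\e/\rho}$ for $t\le k\le N$. Hence $\e\ge\rho E_T^2$.

(b) We may assume that the algorithm always outputs an index. Let $\Pi_j$ be the projector for output $j$. For $k<N$, let $P_j(k)$ be the average of $\mathrm{Re}\langle\Pi_j\psi_0,\psi_x\rangle$ over the $x$ of weight $k$ with $x_j=0$. This is a symmetrization in $N-1$ variables, so $P=\sum_jP_j$ has degree at most $T$. Also $P(0)=\sum_j\|\Pi_j\psi_0\|^2=1$. For $t\le k<N$ and $x$ uniform of weight $k$, Cauchy--Schwarz gives
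\[
P(k)^2\le\sum_j\mathbb E\big[\|\Pi_j\psi_x\|^2\ \big|\ x_j=0\big]
=\frac{\mathbb E\sum_j(1-x_j)\|\Pi_j\psi_x\|^2}{1-k/N}\le\frac{\e}{1-k/N}.
\]
Hence $\e\ge(E'_T)^2$.
\end{proof}

Next we turn polynomials into algorithms. Part (a) of the following lemma is from~\cite{xlwz}. We give a proof that also yields part (b), using the degree-peeling idea of quantum signal processing~\cite{gslw,haah}. Write $\lambda=|x|/N$.

\begin{lemma}\label{synth}
(a) If $\deg F\le2T$ and $0\le F\le1$ on $[0,1]$, then some $T$-query algorithm accepts with probability exactly $F(\lambda)$.

(b) Suppose that $\deg P\le T$, $P(0)=1$, all zeros of $P$ are real and positive, and $(1-\lambda)P(\lambda)^2\le1$ on $[0,1]$. Then some $T$-query search algorithm fails with probability exactly $(1-\lambda)P(\lambda)^2$.
\end{lemma}

\begin{proof}
Let $a,b$ be polynomials in $\lambda$ with coefficients in $\R^2$. Put $d=a-b$ and $c=b+\lambda d$, and suppose that identically
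\begin{equation}\label{norm}
\lambda\|a\|^2+(1-\lambda)\|b\|^2=\|c\|^2+\lambda(1-\lambda)\|d\|^2=1 .
\end{equation}
(The first equality always holds.) To this pair we associate the unit vector
\[
\Psi=\frac1{\sqrt N}\sum_j\st j\otimes\big(x_ja+(1-x_j)b\big)
=\frac1{\sqrt N}\sum_j\st j\otimes\big(c+(x_j-\lambda)d\big).
\]
Let $V$ be a reflection of $\R^2$. One query changes $(a,b)$ into $(Va,b)$. The vector $\sum_j(x_j-\lambda)\st j$ is orthogonal to the uniform superposition. So by applying $V$ on the orthogonal complement of that superposition, we can change $(c,d)$ into $(c,Vd)$ without a query. Both operations are involutions and preserve~(\ref{norm}).

Say that the pair has \emph{order} $T$ if $\deg a,\deg b\le T$ and $\deg d\le T-1$. We claim that $\Psi$ can then be prepared with $T$ queries. For $T=0$ it does not depend on $x$. For $T\ge1$, the coefficient of $\lambda^{2T}$ in~(\ref{norm}) shows that the coefficients $c_T$ and $d_{T-1}$ have equal length. Reflect $d$ so that they coincide. Now $b=c-\lambda d$ and $a=b+d$ have degree at most $T-1$, and~(\ref{norm}) shows that $a_{T-1}$ and $b_{T-1}$ have equal length. Reflect $a$ so that these coincide, using one query. The new pair has order $T-1$. Reversing the two steps proves the claim by induction.

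For (a), write $F=f_1^2+\lambda(1-\lambda)g_1^2$ and $1-F=f_0^2+\lambda(1-\lambda)g_0^2$ by Markov--Luk\'acs. Prepare $\Psi$ with $c=(f_0,f_1)$ and $d=(g_0,g_1)$, and measure the work qubit.

For (b), consider the polynomial $(1-(1-\lambda)P^2)/\lambda$, of degree at most $2T$. It is nonnegative for $\lambda>0$ by hypothesis. It is also nonnegative for $\lambda<0$, because $P\ge1$ there. So it is a sum of two squares, say $\|a\|^2$ with $\deg a\le T$. Let $b=(P,0)$. By~(\ref{norm}) we have $\|a_T\|=\|b_T\|$, so we may choose $a$ with $a_T=b_T$. This pair has order $T$. Prepare $\Psi$ and measure~$j$.
\end{proof}

It remains to show that the optimal polynomials satisfy the hypotheses of Lemma~\ref{synth}. This is proved in Appendix~\ref{appB}.

\begin{lemma}\label{interval}
(a) If $T\le N-t$ and $P$ attains $E_T$, then $|P|\le1$ on the real interval $[0,N+1]$. If $t=1$, then also $|P(N+1)|=1$.

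(b) If $T<N-t$ and $P$ attains $E'_T$, then all zeros of $P$ are real and positive, and $(1-y/N)P(y)^2\le1$ for all real $y\in[0,N]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Lemma~\ref{lower}. Classically, $N-t+1$ queries solve the decision problem without error, and $N-t$ queries solve the search problem without error. For smaller $T$, take $P$ from Lemma~\ref{interval}. For (a), apply Lemma~\ref{synth}(a) to $F(\lambda)=1-(1-\alpha)P(N\lambda)^2$. For (b), apply Lemma~\ref{synth}(b) to $P(N\lambda)$.
\end{proof}

\section{Applications of Theorems 1 and 2}\label{apps}

If the same error is allowed on both sides, then by Theorem~\ref{main}(a) its optimal value is $E_T^2/(1+E_T^2)$. For $t=1$ we have $E_1=(N-1)/(N+1)$, which recovers the one-query error $\frac12-\frac{N}{N^2+1}$ of~\cite{ai}. At the other end, Lagrange interpolation gives $E_{N-1}=1/(2^N-1)$. So with one query fewer than exact computation requires, the optimal one-sided error for OR is $(2^N-1)^{-2}$.

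The function EQUALITY is 1 iff all its input bits agree. The equality of the two errors below is the conjecture of Ambainis and Iraids~\cite{ai}.

\begin{corollary}
For all $N$ and $T$, the optimal error of a $T$-query algorithm is the same for AND on $N$ bits as for EQUALITY on $N+1$ bits. It equals $E_T^2/(1+E_T^2)$, where $t=1$.
\end{corollary}

\begin{proof}
AND is OR up to negations, so it has the stated error. It is a restriction of EQUALITY, which therefore has at least this error. For $T<N$, Lemmas~\ref{interval}(a) and~\ref{synth}(a) give an algorithm on $N+1$ bits that accepts with probability $P(|x|)^2/(1+E_T^2)$. Since $P(0)^2=P(N+1)^2=1$, it has the required error. For $T\ge N$, compute each $x_0\oplus x_j$ with one query.
\end{proof}

We now derive leading constants. We have $E_{T+1}\le E'_T\le E_T$, where the first inequality follows by multiplying $P$ by $1-k/N$. Hence the query complexities of search and one-sided decision differ by at most one. Allowing two-sided error changes $\e$ by at most a factor~2. The next result therefore holds for all three problems.

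\begin{corollary}\label{constants}
Let $T$ be the optimal number of queries for error $\e$, where $N\to\infty$ and $\e\to0$.
\begin{enumerate}
\item[(a)] If $t=1$ and $\ln(1/\e)=o(N)$, then $T\sim\sqrt{N\ln(1/\e)}$.
\item[(b)] If $t=1$ and $\e=e^{-\gamma N}$ for fixed $0<\gamma<\ln4$, then $T\sim cN$, where $c\in(0,1)$ solves $(1+c)\ln(1+c)+(1-c)\ln(1-c)=\gamma$.
\item[(c)] If $t/N\to q\in(0,1)$ and $\ln(1/\e)=o(N)$, then $T\sim\ln(1/\e)/(4\artanh\sqrt q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{rate}, $\ln(1/E_T^2)\sim\Phi(T)$ whenever either side tends to infinity. For $t=1$ and $\sqrt N\ll T\ll N$ we have $\Phi(T)\sim T^2/N$. For $t=1$ and $T\sim cN$ we have $\Phi(T)\sim2N\int_0^c\artanh\xi\,d\xi$. For $t/N\to q$ and $T=o(N)$ we have $\Phi(T)\sim2T\artanh\frac{2\sqrt q}{1+q}=4T\artanh\sqrt q$. Since $E_T$ is nonincreasing, these relations can be inverted.
\end{proof}

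The rate in (c) is the Chebyshev rate familiar from fixed-point search~\cite{ylc}. For $q=\frac12$, it was shown in~\cite{bcwz} that quantum amplification saves at most a constant factor over classical repetition. By (c), this factor is $2\log_2(3+2\sqrt2)\approx5.09$.

The constant in (a) cannot be obtained from the degree of the acceptance probability alone, which is the method of~\cite{bcwz}. In that range, polynomials of degree $2T$ reach error $O(E_{2T})=\exp(-(2+o(1))T^2/N)$, so that method loses a factor $\sqrt2$ in~$T$.

\section{Amplification of two-sided error algorithms}\label{two}

Amplifying a $(p,q)$-algorithm means distinguishing $|x|\le s$ from $|x|\ge t$, where $s=\lfloor pN\rfloor$ and $t=\lceil qN\rceil$. After complementing $x$ if necessary, we may assume $s+t\le N$. We omit the case $t=N$, where one query suffices. For error $1/3$, Nayak and Wu~\cite{nw} proved that the number $Q$ of queries satisfies
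\begin{equation}\label{nw}
Q=\Omega\big(\sqrt{tN}/(t-s)\big).
\end{equation}
For $t=s+1$, de Wolf~\cite{dewolf} found the dependence on $\e$. The general answer is as follows.

\begin{theorem}\label{gap}
Let $0\le s<t<N$, $s+t\le N$, $0<\e\le1/3$, and $H=\ln(1/\e)$. The optimal number of queries for distinguishing $|x|\le s$ from $|x|\ge t$ with error $\e$ is
\[
Q=\begin{cases}
\Theta\Big(\min\Big\{N,\ \sqrt{N(s+H)},\ \dfrac{H\sqrt{tN}}{t-s}\Big\}\Big)&\text{if }t\le3N/4,\\[3mm]
\Theta\Big(\min\Big\{N-t,\ \Big\lceil\dfrac{H}{\ln(N/(N-t))}\Big\rceil\Big\}\Big)&\text{if }t>3N/4.
\end{cases}
\]
\end{theorem}

The extra ingredient is a lower bound for narrow gaps, proved in Appendix~\ref{appC}.

\begin{lemma}\label{narrow}
If $t-s<t/4$, then $Q=\Omega\big(\sqrt{tN}\,\min\{1,H/(t-s)\}\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{gap}]
Put $n=N-t$. Clearly $Q\ge1$, and Theorem~\ref{main}(a) gives $E_Q^2\le\e/(1-\e)$. By Theorem~\ref{rate}, either $Q>n/2$ or $H=O(1+\Phi(Q))$.

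\textbf{Case 1: $t\le3N/4$.} For $Q\le n/2$ the argument of $\artanh$ is bounded away from 1, so $\Phi(Q)=O(Q^2/N+Q\sqrt{t/N})$. Together with~(\ref{nw}) this gives the bound of~\cite{bcwz},
\[
Q=\Omega\big(\min\{N,\sqrt{NH},H\sqrt{N/t}\}\big).
\]
This is the required lower bound if $H\ge t$ or $t-s\ge t/4$. Otherwise Lemma~\ref{narrow} gives it.

For the upper bound, $N$ queries always suffice. The algorithm of~\cite{dewolf} decides whether $|x|>s$ with error $\e$ in $O(\sqrt{N(s+H)})$ queries. Amplitude estimation~\cite{bhmt} solves our problem with error $1/3$ in $O(\sqrt{tN}/(t-s))$ queries, and we can take the majority of $O(H)$ runs.

\textbf{Case 2: $t>3N/4$.} For $Q\le n/2$ we have $\Phi(Q)=O(Q\ln(N/n))$, which gives the lower bound. Since $s\le n$, the majority of $2n+1$ distinct bits is always correct. The majority of $r$ random bits errs with probability at most $(4\frac nN(1-\frac nN))^{r/2}=(n/N)^{\Omega(r)}$.
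\end{proof}

For large sample spaces, Lemma~\ref{synth}(a) also gives the sharp answer. Fix $0<p<q<1$. Let $\delta_T$ be the least uniform error with which a polynomial of degree at most $2T$ approximates the function that is 0 on $[0,p]$ and 1 on $[q,1]$.

\begin{theorem}\label{limit}
Let $\e_N(T)$ be the optimal error for amplifying a $(p,q)$-algorithm with $T\ge1$ calls. Then $\e_N(T)\le2\delta_T/(1+2\delta_T)$ for all $N$, with equality in the limit $N\to\infty$ for fixed $T$. If $T=o(N)$, then $\e_N(T)\ge\delta_T\exp(-O_{p,q}(1+T^2/N))$.
\end{theorem}

\begin{proof}
We first show that the best approximation $P$ is monotone on $[p,q]$. Its error alternates at $2T+2$ points. At least $2T-2$ of them differ from $0,p,q,1$, and these are zeros of $P'$. If $P'$ has a zero in $(p,q)$, then this zero is simple, $P'$ has no other zero in $[p,q]$, and $p,q$ are consecutive alternation points. The last fact forces $P'(p)P'(q)\ge0$, which contradicts the first two. So $F=(P+\delta_T)/(1+2\delta_T)$ maps $[0,1]$ into itself, and Lemma~\ref{synth}(a) gives the upper bound.

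Conversely, let $F_N(\lambda)$ be the symmetrized acceptance probability of an optimal algorithm. For fixed $T$, take a subsequence on which $\e_N(T)$ tends to its lower limit $\e$ and $F_N$ tends to a polynomial $F$. Then $F\in[0,\e]$ on $[0,p]$ and $F\in[1-\e,1]$ on $[q,1]$. The polynomial $(F-\e/2)/(1-\e)$ shows that $2\delta_T\le\e/(1-\e)$, as required.

For the last claim, apply Coppersmith--Rivlin to $F_N$ on the weights up to $\lfloor pN\rfloor$, and to $1-F_N$ on the weights from $\lceil qN\rceil$ on. By Chebyshev's growth bound, extending these intervals to $pN$ and $qN$ costs a further factor $\exp(O(T/\sqrt N))$.
\end{proof}

For $p=1-q$ it is known that $\delta_T=(p/q)^{T+o(T)}$~\cite{ey}. So amplifying a $(\frac13,\frac23)$-algorithm takes $(1+o(1))\log_2(1/\e)$ calls when $1\ll\ln(1/\e)\ll N$.

For $p>0$ and finite $N$, the algorithms of Lemma~\ref{synth}(a) are not always optimal. The majority of three bits can be computed exactly with two queries, the first being $x_0\oplus x_1$. But a polynomial that takes the values $0,0,1,1$ at $0,1,2,3$ and stays in $[0,1]$ in between has four critical points, and hence degree at least~5. An exact two-sided analogue of Theorem~\ref{main} remains open.

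\appendix

\section{Proof of Theorem~\ref{rate}}\label{appA}

Put $n=N-t$, $\mu=N+t\ge n+2$, and $z=T^2/n$. The substitution $m=\mu-2k$ shows that $1/E_T$ is the largest value at $\mu$ of a polynomial of degree at most $T$ that is bounded by 1 in absolute value on $\mathcal M=\{-n,-n+2,\dots,n\}$. Define
\[
c_j=\sqrt{(n+j)(n+1-j)},\qquad R_j=\sqrt{\mu^2-c_j^2},\qquad
\rho_j=\frac{\mu+R_j}{c_j}=\frac{c_j}{\mu-R_j},
\]
the last for $1\le j\le n$, and let $K=\rho_1\cdots\rho_T$. We have $c_j^2=c_1^2-j(j-1)$ and $R_j^2=R_1^2+j(j-1)$, with $R_1^2\ge3n+4$. So for $1\le j\le n$ the $c_j$ decrease, the $R_j$ and $\rho_j$ increase, and $R_j\ge j$. Also $R_T/R_1\le\sqrt{1+z}$.

\begin{lemma}\label{product}
For $1\le T\le n$ we have $\displaystyle\frac{K}{6(1+z)^{3/2}}\le\frac1{E_T}\le2(1+z)^{1/4}K$.
\end{lemma}

\begin{proof}
Let $J$ be the symmetric tridiagonal matrix indexed by $-n,\dots,n$, with zero diagonal and $J_{j-1,j}=c_j/2$. This is the spin-$n$ matrix $J_x$, whose eigenvalues are $-n,-n+1,\dots,n$. It commutes with $j\mapsto-j$, and the eigenvector for $n-i$ has $i$ sign changes. Hence the even eigenvectors are those with eigenvalue in $\mathcal M$. Define polynomials in $m$ by
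\[
v_0=1,\qquad v_1=m/c_1,\qquad c_{j+1}v_{j+1}=2mv_j-c_jv_{j-1}\quad(1\le j<n),\qquad v_{-j}=v_j .
\]
(These are rescaled Hahn polynomials.) For $j\ge0$, $v_j$ has degree $j$ and the parity of $j$. For $m\in\mathcal M$ the vector $v(m)$ is the eigenvector for $m$, so the recurrence also holds for $j=n$, with $c_{n+1}=0$.

\medskip\noindent\textbf{Step 1: $|v_T(m)|\le3(1+z)$ for $m\in\mathcal M$.}
Assume $m\ge0$ and let $\sigma=\sqrt{c_1^2-m^2}$. We use the Tur\'an determinant, a standard tool for three-term recurrences:
\[
D_j=(c_jv_j-mv_{j-1})^2+(c_j^2-m^2)v_{j-1}^2=(c_jv_{j-1}-mv_j)^2+(c_j^2-m^2)v_j^2 .
\]
The recurrence gives $D_j-D_{j+1}=(c_j^2-c_{j+1}^2)v_j^2\ge0$, so $D_j\le D_1=\sigma^2$. If $\sigma\ge3T/2$, then $c_T^2-m^2\ge\sigma^2-T^2\ge5\sigma^2/9$, and the second expression gives $v_T^2\le9/5$.

Now let $\sigma<3T/2$. When $c_j\ge m$, the first expression gives $|v_j|\le|v_{j-1}|+\sigma/c_j$. When $c_j<m$, we have $|v_j|\le|v_{j-1}|$. This follows by downward induction from $j=n$, since $c_j|v_{j-1}|\ge2m|v_j|-c_{j+1}|v_{j+1}|\ge m|v_j|$. Using $c_j^2\ge n(n+1-j)$, we get
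\[
|v_T|\le1+\sigma\sum_{j=1}^T\frac1{c_j}\le1+\frac{2\sigma T}n\le1+3z .
\]

\noindent\textbf{Step 2: the value at $\mu$.}
Let $u_j=v_j(\mu)$. The ratios $r_j=c_ju_j/u_{j-1}$ satisfy $r_1=\mu$ and $r_{j+1}=2\mu-c_j^2/r_j$. By induction $\mu\le r_j\le\mu+R_j$. Hence all $u_j$ are positive, and
\begin{equation}\label{ratio}
u_T\le K,\qquad c_Tu_{T-1}\ge(\mu-R_T)u_T .
\end{equation}
Put $y_j=(\mu+R_j)u_j-c_ju_{j-1}$. Then $y_1=\rho_1R_1$, and the recurrence gives
\[
y_{j+1}=\rho_{j+1}\big((\mu+R_{j+1})u_j-c_ju_{j-1}\big)\ge\rho_{j+1}y_j .
\]
So $R_1K\le y_T\le2R_Tu_T$ by~(\ref{ratio}), and $u_T\ge K/(2\sqrt{1+z})$. With Step~1 this proves the lower bound on $1/E_T$.

\medskip\noindent\textbf{Step 3: the upper bound.}
Let $\phi$ be the even vector with $\phi_j=u_j$ for $0\le j\le T$ and $\phi_j=\phi_{j-1}/\rho_j$ for $T<j\le n$. Expand it as $\phi=\sum_{m\in\mathcal M}\nu_mv(m)$. Coordinates $0,\dots,T$ of this identity say that $P(\mu)=\sum_m\nu_mP(m)$ for all $P$ of degree at most $T$. With $\omega_m=\|v(m)\|^{-2}$, Cauchy--Schwarz gives
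\[
E_T^{-2}\le\Big(\sum_m|\nu_m|\Big)^2\le\sum_m\frac{\omega_m}{\mu-m}\cdot\sum_m\frac{(\mu-m)\nu_m^2}{\omega_m}
=\big[(\mu-J)^{-1}\big]_{00}\cdot\langle\phi,(\mu-J)\phi\rangle .
\]
The entries of $J$ are at most $c_1/2$, so the first factor is at most $\sum_i\binom{2i}i(c_1/2)^{2i}\mu^{-2i-1}=1/R_1$.

The vector $(\mu-J)\phi$ vanishes for $|j|<T$. By~(\ref{ratio}) and the definition of $\phi$, the second factor is therefore
\[
\sum_{j=T}^n\phi_j(2\mu\phi_j-c_j\phi_{j-1}-c_{j+1}\phi_{j+1})\le2R_Tu_T^2+\sum_{j=T}^n(R_{j+1}-R_j)\phi_j^2 .
\]
Here $R_{j+1}-R_j\le j/R_j\le1$. Since $\mu-R_1\le c_1\le R_1^2/3$ and $R_1\ge\sqrt7$,
\[
\sum_{j=T}^n\frac{\phi_j^2}{u_T^2}\le1+\frac1{\rho_1^2-1}=1+\frac{\mu-R_1}{2R_1}\le1+\frac{R_1}6\le R_T .
\]
Thus $E_T^{-2}\le3(R_T/R_1)u_T^2\le3\sqrt{1+z}\,K^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Let $R(\xi)=\sqrt{4tN+\xi^2}$, so that $\mu^2-R(\xi)^2=n^2-\xi^2$. Then $R(\xi)/\mu\ge\xi/n$, which gives $\Phi(T)\ge z$. It remains to show that $\ln K=\Phi(T)/2+O(\log(2+z))$. We compare
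\[
\artanh(R(\xi)/\mu)=\ln(\mu+R(\xi))-\tfrac12\ln(n^2-\xi^2)
\quad\text{with}\quad
\ln\rho_j=\ln(\mu+R_j)-\tfrac12\ln c_j^2 .
\]
For $\xi\in[j-1,j]$ we have $0\le R(\xi)^2-R_j^2\le2n$. So the first terms differ by at most $2n/(\mu R(\xi))\le2/\sqrt{n+\xi^2}$, whose integral over $[0,T]$ is $O(\log(2+z))$. For the second terms,
\[
\sum_{j=1}^T\ln c_j^2-\int_0^T\ln(n^2-\xi^2)\,d\xi=\sum_{i=n-T+1}^{n+T}\ln i-\int_{n-T}^{n+T}\ln y\,dy
\]
lies between 0 and $1+\ln\frac{n+T}{n-T+1}$. This fraction is at most 3 if $T\le n/2$, and at most $2n\le8z$ otherwise.
\end{proof}

\section{Proof of Lemma~\ref{interval}}\label{appB}

The idea is as follows. Bernstein's inequality rules out a large maximum far from the ends of the interval. Near an end, a Newton expansion with nonnegative coefficients rules it out. Lemma~\ref{product} shows that these two ranges cover everything. The case $T=0$ is trivial, so assume $T\ge1$.

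\medskip\noindent\textbf{Step 1: alternation.}
In both parts at least $T+1$ of the integers $k\in[t,N]$ carry positive weight, so the optimal norm is positive. The weighted polynomial attains this norm with alternating signs at $T+1$ of them. Otherwise some $U$ of degree at most $T-1$ has the sign of $P$ at all extreme points, and $P(k)-\delta kU(k)$ is better for small $\delta>0$. So $P$ has $T$ real zeros, which lie between the alternation points. In particular the weighted polynomial is positive and decreasing on $[0,t]$. It thus suffices to show that to the right of $t-1$ its absolute value never exceeds its value at $t-1$.

Shift the variable to $y=k-t+1$. In part (a) set $L=N-t+2$, $w(y)=1$, and $\tau=T$. In part (b) set $L=N-t+1$, $w(y)=\sqrt{1-y/L}$, and $\tau=T+\frac12$. In both parts $T\le L-2$. Let $G=\{1,\dots,L-1\}$. Rescale the shifted polynomial, still called $P$, so that $f=wP$ satisfies
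\[
|f|\le1\text{ on }G,\qquad f(k_i)=(-1)^i\text{ for some }k_0<\dots<k_T\text{ in }G .
\]
Let $\Lambda=P(0)$. We must show that $|f|\le\Lambda$ on $[0,L]$.

At $y=0$ and at $y=L$, all terms of Lagrange's formula for $P$ with nodes $k_i$ have the same sign. Therefore
\begin{equation}\label{extremal}
\deg U\le T\text{ and }|wU|\le1\text{ on }G\quad\Longrightarrow\quad|U(0)|\le\Lambda\text{ and }|U(L)|\le|P(L)| .
\end{equation}
Let $\kappa=w(L-1)$, so that $|P|\le1/\kappa$ on $G$. Taking $U(y)=\kappa P(L-y)$ gives $\kappa|P(L)|\le\Lambda$. When $w=1$ it gives $|P(L)|=\Lambda$, which is the second claim of (a). Since all zeros of $P$ lie in $(1,L-1)$, we now have $|f|\le\Lambda$ on $[0,1]$ and on $[L-1,L]$.

Let $C_d$ be the Chebyshev polynomial of degree $d$. Apply~(\ref{extremal}) with $wU=C_T(\frac{L+1-2y}{L-1})$ in part (a), and with $wU=C_{2T+1}(\sqrt{(L-y)/(L-1)})$ in part (b). This gives $\Lambda\ge\cosh(\tau\beta)$, where $\cosh\beta=\frac{L+1}{L-1}$, that is, $\beta=2\artanh(L^{-1/2})$. As $\tau\ge1$, it follows that
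\begin{equation}\label{cheb}
\Lambda\ge1+\frac{2\tau^2}{L-1}\qquad\text{and}\qquad\Lambda\ge\tfrac12e^{2\tau/\sqrt L}.
\end{equation}

Suppose for a contradiction that $M=\max_{[0,L]}|f|>\Lambda$. The maximum is attained at a non-integer $y^*\in(1,L-1)$. Let $\ell=\lfloor\min\{y^*,L-y^*\}\rfloor$, so that $1\le\ell<L/2$.

\medskip\noindent\textbf{Step 2: $\Lambda\ge6^\ell$.}
Substitute $y=L\sin^2(\theta/2)$, with $w=\cos(\theta/2)$ in part (b). Then $f$ becomes a trigonometric sum with frequencies at most $\tau$, whose maximum modulus on $\R$ is $M$. On the unit interval between the integers adjacent to $y^*$ we have $dy/d\theta=\sqrt{y(L-y)}\ge\sqrt{\ell(L-\ell)}$. So some point of $G$ is within $\theta$-distance $1/(2\sqrt{\ell(L-\ell)})$ of the maximum. Put $h=\tau^2/(\ell(L-\ell))$. Taylor's theorem and Bernstein's inequality for the second derivative give
\[
1\ge M(1-h/8).
\]
By~(\ref{cheb}) we have $M>1+2h$. Since $(1+2h)(1-h/8)\ge1$ for $0\le h\le7.5$, we get $h>7.5$. As $\tau<L$, this forces $\ell<0.16L$, and hence $\tau^2>6.3\,\ell L$.

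If $\ell\le6$, then~(\ref{cheb}) gives $\Lambda\ge\frac12e^{5\sqrt\ell}\ge6^\ell$.

If $\ell\ge7$, then $L>\tau>6.3\,\ell>44$, and so $\zeta=T^2/L\ge6\ell\ge42$. Since $w\le1$, (\ref{extremal}) lets us use the lower bound of Lemma~\ref{product} with $n=L-2$ and $\mu=L$. There $\ln\rho_j=\artanh(R_j/L)\ge j/L$, so $K\ge e^{\zeta/2}$. Also $1+z\le1.1\zeta$. Hence
\[
\Lambda\ge\frac{e^{\zeta/2}}{7\zeta^{3/2}}\ge e^{0.3\zeta}\ge e^{1.8\ell}\ge6^\ell .
\]

\noindent\textbf{Step 3: a positive Newton expansion.}
Let $B_r(y)=(1-y)(2-y)\cdots(r-y)$. By Lagrange's formula, $P$ is a positive combination of the products $\prod_{j\ne i}(k_j-y)$. Each such product is a nonnegative combination of the $B_r$. To see this, multiply the factors in increasing order of $k_j$ and use
\[
(k-y)B_r=B_{r+1}+(k-r-1)B_r .
\]
When the $i$th factor is multiplied in, we have $k\ge i$ and $r\le i-1$, so no coefficient is negative. Since $B_r/r!=(-1)^r\binom{y-1}r$, we obtain
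\[
P(y)=\sum_rd_r(-1)^r\binom{y-1}r,\qquad d_r\ge0,\qquad\sum_rd_r=P(0).
\]
Up to sign, $d_r$ is the $r$th forward difference of $P$ at 1. So $d_r\le2^r\max_{1\le k\le r+1}|P(k)|$.

Let $y=\ell+\vartheta$ with $0\le\vartheta\le1$. For $r\le\ell$ we have $0\le\binom{y-1}r\le\binom\ell r$. For $r>\ell$ we have
\[
\Big|\binom{y-1}r\Big|\le\Big|\binom{y-1}{\ell+1}\Big|\le\frac{\vartheta(1-\vartheta)}{\ell+1}.
\]
Summing over $r$ gives
\begin{equation}\label{newton}
|P(y)|\le3^\ell\max_{1\le k\le\ell+1}|P(k)|+\frac{|P(0)|}{4(\ell+1)}\qquad\text{for }\ell\le y\le\ell+1 .
\end{equation}
This used only that $P$ alternates in sign at $T+1$ positive integers, so it also applies to $P(L-y)$.

\medskip\noindent\textbf{Step 4: the contradiction.}
If $y^*\in[\ell,\ell+1]$, multiply~(\ref{newton}) by $w(y^*)$ and use that $w(y^*)\le\sqrt2\,w(k)$ for $k\le\ell+1$. If $y^*\in[L-\ell-1,L-\ell]$, apply~(\ref{newton}) to $P(L-y)$. Then use $w(y^*)\le\kappa\sqrt{\ell+1}$, together with $\kappa|P|\le1$ on $G$ and $\kappa|P(L)|\le\Lambda$. In both cases
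\[
M\le\sqrt{\ell+1}\;3^\ell+\frac\Lambda4\le\frac34\,6^\ell+\frac\Lambda4\le\Lambda,
\]
where the last inequality is Step~2. This contradicts $M>\Lambda$. \qed

\section{Proof of Lemma~\ref{narrow}}\label{appC}

Let $\Delta=t-s$ and $D=\Delta/\sqrt{tN}$. Suppose that $Q\le c\sqrt{tN}$, for a small absolute constant $c\le\frac12$ chosen below. We show that $H=O(QD)$. The implied constants do not depend on~$c$.

Let $F(y)$ be the symmetrized rejection probability. It has degree at most $2Q$ and takes values in $[0,1]$ on $\{0,\dots,N\}$. Moreover $F(s)\ge2/3$, and $F(k)\le\e$ for integers $t\le k\le N$. By Coppersmith--Rivlin, $|F|\le e^r$ on $[0,N]$ for a positive integer $r=O(1+Q^2/N)$.

Write $y=N\sin^2(\theta_y/2)$ with $\theta_y\in[0,\pi]$. From $s>3t/4$ and $s+t\le N$ we get $t<4N/7$. Hence $d\theta_y/dy=\Theta(1/\sqrt{tN})$ on the window $t/2\le y\le3t/2$. This window contains all angles within some $\eta=\Theta(\sqrt{t/N})$ of $\theta_s$. Define
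\[
g(\theta)=F\big(N\sin^2(\theta/2)\big)\left(\frac{\sin(3(\theta-\theta_s)/\eta)}{3(\theta-\theta_s)/\eta}\right)^{r}.
\]
Its exponential type is at most $\sigma=2Q+3r/\eta=O(Q+\sqrt{N/t}+Q^2/\sqrt{tN})$. By~(\ref{nw}) and our assumption on $Q$, we have $\sigma=O(Q)$.

On the real line, $|g|\le1$ outside the window. Inside it, $|g|\le1$ at the points $\theta_k$ with $k$ an integer, and these are $O(1/\sqrt{tN})$ apart. So Bernstein's inequality gives $\sup|g|\le1+O(c)\sup|g|$. For small $c$ we conclude that $|g|\le2$ on $\R$, and therefore $|g^{(m)}|\le2\sigma^m$ for all~$m$.

Let $m=\lceil C_0QD\rceil$ for a large constant $C_0$, and take $c\le1/C_0$ so that $m\le\Delta$. Interpolate $g$ at the $m$ nodes $\theta_k$ with $k=t+i\lfloor\Delta/m\rfloor$ and $0\le i<m$. At these nodes $|g|\le\e$. They lie within $O(D)$ of $\theta_s$, and consecutive ones are $\Omega(D/m)$ apart. So the absolute values of the Lagrange basis polynomials at $\theta_s$ sum to at most
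\[
\sum_{i=0}^{m-1}\frac{O(m)^{m-1}}{i!\,(m-1-i)!}=e^{O(m)} .
\]
The interpolation remainder at $\theta_s$ is at most $2\sigma^mO(D)^m/m!\le2\cdot O(QD/m)^m$, which is at most $1/3$ for large $C_0$. Thus $2/3\le g(\theta_s)\le\e\,e^{O(m)}+1/3$, and so $H=O(m)$. Finally $m=O(QD)$, because $QD=\Omega(1)$ by~(\ref{nw}). \qed

\end{document}
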